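\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wt}{\mathbf{wt}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}_+}
\newcommand{\sone}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stwo}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
{\large\bf Stable multivariate Narayana polynomials of classical types\\ and improper edges of labeled plane trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Yang and Zhang constructed stable multivariate Narayana polynomials of types A and B from labeled plane trees, giving one positive weight to proper edges and another to improper edges. We extend their construction to type D, to the Fuss--Narayana polynomials of all classical types, and to the rational Narayana polynomials. We then allow an arbitrary real weight on the set of improper edges and prove that the polynomial is stable if and only if this weight is a product weight. We also count labeled plane trees with a prescribed number of improper edges by their leaves. The answer is expressed through products of Stirling numbers of the two kinds and has only real roots. This gives further stable polynomials, in which the number of improper edges is fixed.

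\medskip
\noindent{\bf AMS Classification 2020:} 05A15, 05C05, 26C10

\section{Introduction}

The real-rootedness of a combinatorial polynomial can often be explained by a multivariate refinement with a strong zero-free property. Write $\HH=\{z\in\mathbb{C}:\mathrm{Im}(z)>0\}$. A real polynomial in $N$ variables is called \emph{stable} if it is the zero polynomial or has no zero in $\HH^N$. In one variable, this means that all roots are real. We refer to Borcea and Br\"and\'en~\cite{BB} and Wagner~\cite{Wag11} for the general theory, and to~\cite{BHVW,HV} for stable refinements of Eulerian and second-order Eulerian polynomials.

This paper concerns the following Narayana polynomials of types A, B and D:
\begin{align*}
N^A_{n,m}(x,y)&=\frac1m\sum_{k}\binom{n}{k-1}\binom{m}{k}x^{n+1-k}y^k &&(m\ge n\ge1),\\
N^B_{n,m}(x,y)&=\sum_{k}\binom nk\binom mk x^{n-k}y^k &&(m\ge n\ge1),\\
N^D_{n,m}(x,y)&=\sum_{k}\left(\binom nk\binom mk+\binom{n-2}{k-2}\binom{m+1}{k}\right)x^{n-k}y^k &&(m\ge n-1\ge1).
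\end{align*}
In each type, the smallest value of $m$ gives the ordinary Narayana polynomial, which is real-rooted~\cite{Bra06,CYZ}. For a positive integer $q$, the values $m=q(n+1)+1$, $m=qn$ and $m=q(n-1)$ give the Fuss--Narayana polynomials of types $A_n$, $B_n$ and $D_n$, respectively. These are the $h$-polynomials of the generalized cluster complexes~\cite{Ath,FR}. When $m$ is coprime to $n+1$, the coefficients of $N^A_{n,m}$ are the rational Narayana numbers~\cite{ARW}.

Let $\T_N$ be the set of rooted plane trees whose nodes are labeled bijectively by $[N]=\{1,\dots,N\}$. A child is \emph{old} if it is the leftmost child of its parent, and \emph{young} otherwise. Let $\T_n^*$ consist of the trees in $\T_{n+2}$ in which $1$ is an old leaf with parent $2$. Yang and Zhang~\cite{YZ} gave each proper edge the weight $s$, each improper edge the weight $t$, and each node a variable $x_k$ or $y_k$. The nodes $1$ and $2$ of a tree in $\T^*_n$ carry no variable. We recall the definitions in Section~\ref{sec-ins}. Summing over $\T_{n+1}$ and $\T_n^*$ gives their polynomials $F_n(\mathbf x,\mathbf y,s,t)$ and $F_n^*(\mathbf x,\mathbf y,s,t)$.

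\begin{thm}[Yang and Zhang~\cite{YZ}]\label{thm-YZ}
Let $n\ge1$. When $x_k=x$ and $y_k=y$ for all $k$ and $s=t=1$, the polynomials $F_n$ and $F_n^*$ become $(n+1)!\,N^A_{n,n}(x,y)$ and $n!\,N^B_{n,n}(x,y)$. For fixed $s,t>0$, both are stable in $\mathbf x$ and $\mathbf y$.
\end{thm}

Since then, Du, Ji and Zhang~\cite{DJZ} have shown by an involution that exactly $\binom nr(2n-1)!!$ trees in $\T_{n+1}$ have $r$ improper edges. Shankar~\cite{Sha} has found stable refinements, in different variables, for a class of triangular recurrences. We know of no work that strengthens Theorem~\ref{thm-YZ} itself. It leaves three questions open. Does it extend to type D and to all $m$? Which weights on improper edges give stable polynomials? Can the number of improper edges be fixed instead of weighted?

To answer them, we give each edge of a tree $T\in\T_N$ a \emph{rank}, so that the ranks are $2,3,\dots,N$. Let $\Imp(T)$ be the set of ranks of the improper edges. We use three families of trees, each with a set $U$ of \emph{active} labels.
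\begin{itemize}
\item $\T^A_{n,m}$ consists of the trees in $\T_{m+1}$ in which $n+2,\dots,m+1$ are leaves. Here $U=[n+1]$.
\item $\T^B_{n,m}$ consists of the trees in $\T^*_m$ in which $n+3,\dots,m+2$ are leaves. Here $U=\{3,\dots,n+2\}$.
\item $\T^D_{n,m}$ consists of the trees in $\T_{m+2}$ in which $n+1,\dots,m+1$ are leaves and one of the following conditions holds. Here $U=[n]$.
\begin{itemize}
\item[D1:] The node $m+2$ is an old leaf.
\item[D2:] The old child of $m+2$ is a leaf with label in $[n]$.
\item[D3:] The node $m+2$ is a young leaf, and the edge above its nearest sibling on the left has rank in $\{3,\dots,n\}$.
\end{itemize}
\end{itemize}
Let $\wt(T)$ be the product of the variables of the active nodes. In type D we fix a number $\sigma>0$ and multiply $\wt(T)$ by $\sigma$ when $m+2$ is a leaf. Put $J=U\setminus\{1,2\}$. For $W\in\{A,B,D\}$ and any real function $\mu$ on the subsets of $J$, define
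\[
F^W_{n,m}(\mathbf x,\mathbf y;\mu)=\sum_{T\in\T^W_{n,m}}\mu\bigl(\Imp(T)\cap J\bigr)\,\wt(T).
\]
We call $\mu$ a \emph{product weight} on $J$ if there are $C\in\mathbb R$ and $s_k,t_k\ge0$ such that
\begin{equation}\label{eq-product}
\mu(S)=C\prod_{k\in J\setminus S}s_k\prod_{k\in S}t_k\qquad\text{for all } S\subseteq J.
\end{equation}

Our first main result settles the first two questions.

\begin{thm}\label{thm-main}
The following statements hold for all $n$ and $m$ as above.
\begin{itemize}
\item[(i)] Set $\mu\equiv1$, $x_k=x$ and $y_k=y$, and in type D set $\sigma=m/(n-1)$. Then
\[
F^A_{n,m}=(n+1)\,m!\,N^A_{n,m},\qquad F^B_{n,m}=m!\,N^B_{n,m},\qquad F^D_{n,m}=n\,m!\,N^D_{n,m}.
\]
\item[(ii)] For each $W\in\{A,B,D\}$ and each $\sigma>0$, the polynomial $F^W_{n,m}(\mathbf x,\mathbf y;\mu)$ is stable if and only if $\mu$ is a product weight.
\end{itemize}
\end{thm}

Theorem~\ref{thm-YZ} corresponds to $W\in\{A,B\}$, $m=n$, $s_k=s$ and $t_k=t$. In part (i), the Fuss--Narayana polynomial of type D has $\sigma=q$, so the ordinary one needs no extra weight.

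By part (ii), fixing the number of improper edges destroys stability in general. Our second main result shows that stability returns once the variables of the edges being counted are identified. We write $\sone ab$ and $\stwo ab$ for the unsigned Stirling numbers of the first and second kinds, and $\ell(T)$ for the number of leaves of $T$.

\begin{thm}\label{thm-fixed}
\begin{itemize}
\item[(i)] For $n\ge1$ and $0\le r\le n$,
\begin{equation}\label{eq-carlitz}
\sum_{\substack{T\in\T_{n+1}\\ |\Imp(T)|=r}}x^{\ell(T)}=(1-x)^{2n+1}\sum_{j\ge0}\sone{j+n}{j+n-r}\stwo{j+n-r}{j}x^j,
\end{equation}
and this polynomial has only real roots.
\item[(ii)] Let $W\in\{A,B,D\}$, let $k\in U\setminus\{1\}$, and put $K=U\cap\{2,\dots,k\}$. Let $0\le r\le|K|$, and let $\mu$ be a product weight on $J\setminus K$. Then
\[
\sum_{\substack{T\in\T^W_{n,m}\\ |\Imp(T)\cap K|=r}}\mu\bigl(\Imp(T)\cap(J\setminus K)\bigr)\,\wt(T)
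\]
is stable after the substitution $x_i=x$, $y_i=y$ for all $i\in K$.
\end{itemize}
\end{thm}

For $r=0$ and $r=n$, the right side of \eqref{eq-carlitz} gives the two series studied by Gessel and Stanley~\cite{GS}, whose numerators are the second-order Eulerian polynomial and its reversal. At $x=1$, the left side is the number found in~\cite{DJZ}.

Section~\ref{sec-ins} defines ranks and follows them through an insertion algorithm. Section~\ref{sec-op} translates insertion into differential operators and proves Theorem~\ref{thm-main}(i). Section~\ref{sec-stable} proves Theorem~\ref{thm-main}(ii). Section~\ref{sec-fixed} proves Theorem~\ref{thm-fixed} with the help of Wagner's theorem on Hadamard products.

\section{Ranks of edges and an insertion algorithm}\label{sec-ins}

Let $e$ be an edge of $T\in\T_N$ with parent $i$ and child $j$. Let $\beta(e)$ be the least label in the subtree rooted at $j$. Let $\alpha(e)$ be the least label among $i$ and the subtrees rooted at the siblings to the left of $j$. As in~\cite{YZ}, the edge $e$ is \emph{proper} if $\alpha(e)<\beta(e)$ and \emph{improper} otherwise. Up to reflection, this notion goes back to Guo and Zeng~\cite{GZ}. We define the \emph{rank} of $e$ to be $\max\{\alpha(e),\beta(e)\}$.

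In these terms, the variables of~\cite{YZ} are as follows.
\begin{itemize}
\item A leaf has the variable $x_k$, where $k$ is the rank of the edge above it.
\item An interior node has the variable $y_k$, where $k$ is the rank of the edge to its old child.
\end{itemize}
By convention, the node of the one-node tree has the variable $y_1$.

It is convenient to use the classical encoding of plane trees by binary trees. If $T$ has root $i$ and subtrees $T_1,\dots,T_d$ from left to right, set
\[
\phi(T)=(\cdots((i\ \phi(T_1))\ \phi(T_2))\cdots\phi(T_d)).
\]
Then $\phi$ is a bijection from $\T_N$ to the complete ordered binary trees whose external vertices are labeled by $[N]$. We call the external vertices \emph{tips} and the internal vertices \emph{forks}. A \emph{branch} is the subtree rooted at a tip or a fork.

The forks of $\phi(T)$ correspond to the edges of $T$: the edge from $i$ to the root of $T_l$ is the fork whose right branch is $\phi(T_l)$. At the fork of an edge $e$, the least labels in the left and right branches are $\alpha(e)$ and $\beta(e)$. Leaves of $T$ are right tips, and interior nodes are left tips. Hence a tip attached to a fork of rank $k$ has the variable $x_k$ if it is on the right, and $y_k$ if it is on the left.

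For instance, $((4\ (2\ 5))\ (3\ 1))$ encodes a tree with edges $(4,3)$, $(3,1)$, $(4,2)$, $(2,5)$, of ranks $2,3,4,5$. Only the last edge is proper. The nodes $1,\dots,5$ have the variables $x_3,y_5,y_3,y_4,x_5$.

Given $T\in\T_{k-1}$ and a branch $B$ of $\phi(T)$, the \emph{right insertion} at $B$ replaces $B$ by $(B\ k)$, and the \emph{left insertion} replaces $B$ by $(k\ B)$. This is R\'emy's algorithm~\cite{Remy}. On plane trees, it becomes the four insertions N1, N2, E1, E2 of~\cite{YZ}.

\begin{lem}\label{lem-ins}
For $k\ge2$, every tree in $\T_k$ arises from exactly one insertion into a tree in $\T_{k-1}$. An insertion at $B$ has the following effects.
\begin{itemize}
\item[(a)] The new edge has rank $k$. It is proper for a right insertion and improper for a left insertion. Every other edge keeps its values of $\alpha$ and $\beta$.
\item[(b)] The node $k$ receives $x_k$ in a right insertion and $y_k$ in a left insertion. If $B$ is a tip, its variable is replaced by the other one of $x_k,y_k$. No other variable changes.
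\end{itemize}
In particular, the ranks of a tree in $\T_N$ are $2,\dots,N$, each occurring once.
\end{lem}

\begin{proof}
The inverse operation removes the tip $k$ together with its fork. The two branches of the new fork have least labels $k$ and $\min B<k$. Any old branch that receives $k$ already contains smaller labels, so its least label is unchanged. This proves (a). Every old tip other than $B$ stays on the same side of the same fork, which proves (b). The last statement follows by induction.
\end{proof}

\section{Operators for Narayana polynomials of classical types}\label{sec-op}

Let $\partial$ be the sum of the partial derivatives with respect to all variables. Define
\begin{align*}
P_k&=x_k\,(k-2+y_k\partial), & I_k&=y_k\,(k-2+x_k\partial),\\
L_k&=k-2+y_k\partial, & Z&=\sigma(n-2)+(x_{m+2}+\sigma y_{m+2})\,\partial .
\end{align*}
The combination $sP_k+tI_k$ is the operator obtained in~\cite{YZ} from a context-free grammar. Let $u=\max U$, and put
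\[
\Lambda=\begin{cases}
L_{m+1}\cdots L_{u+1}&\text{in type A},\\
L_{m+2}\cdots L_{u+1}&\text{in type B},\\
Z\,L_{m+1}\cdots L_{u+1}&\text{in type D},
\end{cases}
\]
where an empty product is the identity. For a set $S$, let $O_k^S=I_k$ if $k\in S$, and $O_k^S=P_k$ otherwise.

\begin{prop}\label{prop-op}
For $S\subseteq U\setminus\{1\}$, we have
\[
\sum_{\substack{T\in\T^W_{n,m}\\ \Imp(T)\cap U=S}}\wt(T)=
\begin{cases}
\Lambda\,O^S_u\cdots O^S_3O^S_2(y_1)&\text{if } W\in\{A,D\},\\
\Lambda\,O^S_u\cdots O^S_3(1)&\text{if } W=B.
\end{cases}
\]
\end{prop}

\begin{proof}
We build the trees by inserting the labels in increasing order. In types A and D we start from the one-node tree, of weight $y_1$. In type B we start from $(2\ 1)$, of weight $1$. A tree has $1$ as an old leaf of $2$ exactly when $(2\ 1)$ is one of its branches. This property survives deletion of the largest label $k\ge3$, and it survives an insertion unless that insertion is at the tip $1$ or $2$. So in type B we forbid exactly those insertions.

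Just before $k$ is inserted, the tree $T$ has $k-2$ forks. Moreover, $\partial\,\wt(T)$ is the sum, over the active tips, of $\wt(T)$ with the variable of that tip removed. We now apply Lemma~\ref{lem-ins} in three cases.

Suppose that $k$ is active. Right insertions at forks contribute $(k-2)x_k\wt(T)$, and right insertions at active tips contribute $x_ky_k\partial\,\wt(T)$. Their sum is $P_k\wt(T)$. In the same way, left insertions contribute $I_k\wt(T)$. The side of the insertion decides whether $k$ lies in the set $\Imp$ of the final tree.

Suppose that $k$ is one of the labels greater than $u$ that are required to be leaves. Deleting such a leaf $k$ keeps $u+1,\dots,k-1$ as leaves, since only a left tip can change side. Conversely, $k$ must be inserted on the right. It cannot be inserted at one of the tips $u+1,\dots,k-1$, which would then become a left tip. All forks and all active tips are allowed. Since $k$ contributes no variable, we obtain $L_k\wt(T)$.

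Finally, let $k=m+2$ in type D. Condition D1 describes a right insertion at an active tip, D2 a left insertion at an active tip, and D3 a right insertion at one of $n-2$ specified forks. None of these changes the side of the tips $n+1,\dots,m+1$. They contribute $\sigma y_k\partial\,\wt(T)$, $x_k\partial\,\wt(T)$ and $\sigma(n-2)\wt(T)$, whose sum is $Z\,\wt(T)$.
\end{proof}

Since $P_2(y_1)=I_2(y_1)=x_2y_2$, the status of the edge of rank $2$ does not affect these sums, which is why $2$ was left out of $J$. Proposition~\ref{prop-op} gives
\begin{equation}\label{eq-F}
F^W_{n,m}(\mathbf x,\mathbf y;\mu)=\Lambda\sum_{S\subseteq J}\mu(S)\,O^S_u\cdots O^S_3(f_0),
\end{equation}
where $f_0=2x_2y_2$ in types A and D, and $f_0=1$ in type B. For $\mu(S)=s^{|J|-|S|}t^{|S|}$, it also gives
\begin{equation}\label{eq-YZ}
F_n=\tfrac12(s+t)\,F^A_{n,n},\qquad F_n^*=t\,F^B_{n,n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
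By the chain rule, identifying variables commutes with $\partial$. We may therefore work with two variables $x,y$ throughout. Let $E_j(p,q)$ be the coefficient of $z^j$ in $(1+xz)^p(1+yz)^q$. This is an elementary symmetric polynomial evaluated at $p+q$ arguments. Hence, with $c=p+q-j+1$,
\begin{equation}\label{eq-E}
\partial E_j(p,q)=c\,E_{j-1}(p,q),\qquad (c+y\partial)E_j(p,q)=c\,E_j(p,q+1).
\end{equation}
Note that $mN^A_{n,m}=E_{n+1}(n,m)$ and $N^B_{n,m}=E_n(n,m)$.

By Theorem~\ref{thm-YZ} and \eqref{eq-YZ}, we have $F^A_{n,n}=(n+1)(n-1)!\,E_{n+1}(n,n)$ and $F^B_{n,n}=n!\,E_n(n,n)$. The factors of $\Lambda$ are $c+y\partial$, with $c=n,\dots,m-1$ in type A and $c=n+1,\dots,m$ in type B. Repeated use of \eqref{eq-E} yields
\[
F^A_{n,m}=(n+1)(m-1)!\,E_{n+1}(n,m),\qquad F^B_{n,m}=m!\,E_n(n,m).
\]
These are the first two identities.

In type D, write $E_j=E_j(n-1,m)$. Then $F^D_{n,m}=Z F^A_{n-1,m}=n(m-1)!\,ZE_n$. Since $\partial E_n=mE_{n-1}$ and $\sigma=m/(n-1)$, we get
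\[
\frac{F^D_{n,m}}{n\,m!}=\Bigl(x+\frac{m}{n-1}\,y\Bigr)E_{n-1}+\frac{n-2}{n-1}E_n .
\]
The coefficient of $x^{n-k}y^k$ on the right is
\[
\binom{n-1}{k}\binom mk+\frac1{n-1}\binom{n-1}{k-1}\left(m\binom m{k-1}+(n-2)\binom mk\right).
\]
Substituting $m\binom m{k-1}=\binom mk+(k-1)\binom{m+1}k$ turns this into $\binom nk\binom mk+\binom{n-2}{k-2}\binom{m+1}k$, as required.
\end{proof}

\section{The weights that give stable polynomials}\label{sec-stable}

We begin with two standard facts.

\begin{lem}[{see \cite[Section 2]{Wag11}}]\label{lem-basic}
Stability is preserved by multiplying a variable by a positive number, by identifying variables, by giving a variable a real value, and by taking coefficientwise limits of polynomials of bounded degree.
\end{lem}

\begin{lem}\label{lem-polar}
If $f$ is stable, $c\ge0$ and $w$ is a new variable, then $cf+w\,\partial f$ is stable.
\end{lem}

\begin{proof}
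Assume that $f\not\equiv0$, and let all variables lie in $\HH$. As a polynomial in any one variable $z$, the polynomial $f$ has its roots in the closed lower half-plane, so $\mathrm{Im}(f_z/f)\le0$. Hence $\mathrm{Im}(\partial f/f)\le0$. If $c>0$, then $c/w+\partial f/f$ has negative imaginary part and is nonzero. The case $c=0$ follows by taking a limit.
\end{proof}

\begin{prop}\label{prop-pres}
Let $s,t\ge0$. The operators $sP_k+tI_k$ and $L_k$ preserve stability on polynomials not involving $x_k,y_k$. The operator $Z$ does so on polynomials not involving $x_{m+2},y_{m+2}$.
\end{prop}

\begin{proof}
For $L_k$ and $Z$, apply Lemma~\ref{lem-polar} with $w=y_k$ and $w=x_{m+2}+\sigma y_{m+2}$. For $(s,t)\neq(0,0)$, write
\[
(sP_k+tI_k)f=(sx_k+ty_k)\bigl((k-2)f+w\,\partial f\bigr),\qquad w=\frac{s+t}{s/y_k+t/x_k}.
\]
Both $sx_k+ty_k$ and $w$ lie in $\HH$ when $x_k$ and $y_k$ do, so Lemma~\ref{lem-polar} applies again.
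\end{proof}

The converse direction of Theorem~\ref{thm-main}(ii) uses an open mapping argument, like the one behind the same-phase theorem of Choe, Oxley, Sokal and Wagner~\cite{COSW}.

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
If $\mu$ has the form \eqref{eq-product}, then \eqref{eq-F} becomes
\[
F^W_{n,m}=C\,\Lambda\,(s_uP_u+t_uI_u)\cdots(s_3P_3+t_3I_3)(f_0),
\]
which is stable by Proposition~\ref{prop-pres}.

Conversely, suppose that $F^W_{n,m}$ is stable. We may assume that $J\ne\emptyset$ and $\mu\not\equiv0$. In particular, $n\ge3$ in type D. Set all variables with index greater than $u$ equal to zero, beginning with the largest index. Each $L_k$ then acts as multiplication by $k-2>0$, and $Z$ as multiplication by $\sigma(n-2)>0$. By Lemma~\ref{lem-basic}, the polynomial $\sum_S\mu(S)O_u^S\cdots O_3^S(f_0)$ is stable.

Next, for $k=u,u-1,\dots,3$ in turn, replace $(x_k,y_k)$ by $(\delta x_k,\delta y_k)$, divide by $\delta$, and let $\delta\to0^+$. For $f$ not involving $x_k,y_k$, this sends $P_kf$ to $(k-2)x_kf$ and $I_kf$ to $(k-2)y_kf$. We arrive at the stable polynomial $(u-2)!\,f_0\Phi$, where
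\[
\Phi=\sum_{S\subseteq J}\mu(S)\prod_{k\in J\setminus S}x_k\prod_{k\in S}y_k\not\equiv0 .
\]
Thus $\Phi$ does not vanish when all its variables lie in $\HH$.

Fix $k\in J$ and write $\Phi=x_k\Phi_0+y_k\Phi_1$. Suppose that $\Phi_0\not\equiv0$. The quotient $x_k/y_k$ takes every value in $\mathbb C\setminus(-\infty,0]$ as $x_k,y_k$ range over $\HH$. Therefore $\Phi_1/\Phi_0$ is real and nonnegative wherever the other variables lie in $\HH$ and $\Phi_0\ne0$. By the open mapping theorem, $\Phi_1$ is a nonnegative constant multiple of $\Phi_0$.

So, whether or not $\Phi_0$ vanishes, we have $\Phi=(s_kx_k+t_ky_k)\Psi$ with $s_k,t_k\ge0$. Here $\Psi$ is a nonzero stable polynomial of the same form on $J\setminus\{k\}$. By induction, $\Phi=C\prod_{k\in J}(s_kx_k+t_ky_k)$. Comparing coefficients gives \eqref{eq-product}.
\end{proof}

We record three consequences. The first is the exact range of parameters in Theorem~\ref{thm-YZ}.

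\begin{cor}
\begin{itemize}
\item[(a)] Let $n\ge2$ and $s,t\in\mathbb R$. Then $F_n^*$ is stable in $\mathbf x,\mathbf y$ if and only if $st\ge0$. The same holds for $F_n$, except that $F_n$ is the zero polynomial when $s+t=0$.
\item[(b)] For every $S\subseteq J$, the sum of $\wt(T)$ over the trees $T\in\T^W_{n,m}$ with $\Imp(T)\cap J=S$ is stable.
\item[(c)] Each $N^W_{n,m}(x,1)$ has only real roots.
\end{itemize}
\end{cor}

\begin{proof}
The weight $s^{|J|-|S|}t^{|S|}$ is a product weight if $st\ge0$. It takes both signs if $st<0$, which a product weight cannot do. So (a) follows from \eqref{eq-YZ}. The indicator function of a single set is a product weight, which gives (b). Part (c) follows from Theorem~\ref{thm-main} and Lemma~\ref{lem-basic}.
\end{proof}

\section{Trees with a prescribed number of improper edges}\label{sec-fixed}

Put $\varepsilon=0$ in types A and D, and $\varepsilon=1$ in type B. Define polynomials $R_{a,b}(x,y)$ by $R_{0,0}=y^{1-\varepsilon}$ and, for $d=a+b\ge1$,
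\begin{equation}\label{eq-R}
R_{a,b}=x(c+y\partial)R_{a-1,b}+y(c+x\partial)R_{a,b-1},\qquad c=d-1+\varepsilon .
\end{equation}
Terms with a negative subscript are zero. The two operators in \eqref{eq-R} are $P_{c+2}$ and $I_{c+2}$ with their variables identified. By Proposition~\ref{prop-op}, the polynomial $R_{a,b}$ is the sum of $\wt(T)$, with $x_i=x$ and $y_i=y$, over the trees produced by the first $d$ active insertions when exactly $b$ of them create an improper edge. It has nonnegative coefficients and is nonzero. It is homogeneous of degree $d+1-\varepsilon$, and its degree in $x$ is at most $d$.

The key observation is that proper and improper edges contribute separate factors to the following series.

\begin{prop}\label{prop-carlitz}
For $a,b\ge0$,
\begin{equation}\label{eq-series}
\frac{R_{a,b}(x,1)}{(1-x)^{2a+2b+1}}=\sum_{j\ge0}\stwo{j+a}{j}\sone{j+a+b+\varepsilon}{j+a+\varepsilon}x^j .
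\end{equation}
\end{prop}

\begin{proof}
Write the left side as $G_{a,b}(x)=\sum_{j\ge0}v_{a,b}(j)x^j$. The case $a=b=0$ is clear, so let $d=a+b\ge1$.

Let $R$ be homogeneous of degree $d-\varepsilon$, and put $g=R(x,1)$ and $G=g/(1-x)^{2d-1}$. Euler's identity gives $(\partial R)(x,1)=(d-\varepsilon)g+(1-x)g'$. Hence, at $y=1$,
\[
x(c+y\partial)R=(1-x)^{2d}\,xG',\qquad y(c+x\partial)R=(1-x)^{2d}\,(xG'+cG).
\]
Thus \eqref{eq-R} reads $(1-x)G_{a,b}=xG_{a-1,b}'+xG'_{a,b-1}+cG_{a,b-1}$. With $v_{a,b}(-1)=0$, this is
\begin{equation}\label{eq-v}
v_{a,b}(j)-v_{a,b}(j-1)=j\,v_{a-1,b}(j)+(j+c)\,v_{a,b-1}(j).
\end{equation}
This recurrence and $v_{0,0}(j)=1$ determine all the numbers $v_{a,b}(j)$.

Let $h_a(l)$ and $e_b(l)$ be the complete and elementary symmetric polynomials evaluated at $1,\dots,l$, with $h_0=e_0=1$. Then $h_a(l)=\stwo{l+a}{l}$ and $e_b(l)=\sone{l+1}{l+1-b}$. It remains to check that $h_a(j)\,e_b(j+a+b-1+\varepsilon)$ satisfies \eqref{eq-v}.

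For $j\ge1$, put $l=j+c$. The relations $h_a(j)=h_a(j-1)+jh_{a-1}(j)$ and $e_b(l)=e_b(l-1)+l\,e_{b-1}(l-1)$ give
\[
h_a(j)e_b(l)-h_a(j-1)e_b(l-1)=j\,h_{a-1}(j)e_b(l-1)+l\,h_a(j)e_{b-1}(l-1),
\]
which is \eqref{eq-v}. For $j=0$, both sides of \eqref{eq-v} vanish unless $a=0$ and $\varepsilon=1$, and in that case both equal $b!$.
\end{proof}

We need the following theorem on Hadamard products. For a nonzero real polynomial $p$, define the polynomial $\mathcal W p$ by
\[
\sum_{i\ge0}p(i)x^i=\frac{(\mathcal Wp)(x)}{(1-x)^{\deg p+1}}.
\]

\begin{lem}[{Wagner \cite[Theorem 0.2]{Wag92}}]\label{lem-wagner}
If $\mathcal Wp$ and $\mathcal Wq$ have only real nonpositive roots, then so does $\mathcal W(pq)$.
\end{lem}

\begin{prop}\label{prop-R}
Every $R_{a,b}(x,y)$ is stable.
\end{prop}

\begin{proof}
The polynomial $R_{a,0}$ is obtained by applying only operators $P_k$ and then identifying variables. The same is true of $R_{0,b}$ with the operators $I_k$. Both are therefore stable, by Proposition~\ref{prop-pres} and Lemma~\ref{lem-basic}. Since their coefficients are nonnegative, $R_{a,0}(x,1)$ and $R_{0,b}(x,1)$ have only real nonpositive roots.

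Define $p(i)$ and $q(i)$ for $i\ge0$ by
\[
\sum_{i\ge0}p(i)x^i=\frac{x^aR_{a,0}(x,1)}{(1-x)^{2a+1}},\qquad
\sum_{i\ge0}q(i)x^i=\frac{R_{0,b}(x,1)}{(1-x)^{2b+1}}.
\]
The numerators have degrees at most $2a$ and $2b$, and they do not vanish at $x=1$. Hence $p$ and $q$ agree, for all $i\ge0$, with polynomials of degrees $2a$ and $2b$. The numerators are $\mathcal Wp$ and $\mathcal Wq$.

By Proposition~\ref{prop-carlitz}, we have $p(i)=0$ for $0\le i<a$, and
\[
p(j+a)=\stwo{j+a}{j},\qquad q(j+a)=\sone{j+a+b+\varepsilon}{j+a+\varepsilon}\qquad(j\ge0).
\]
A second use of Proposition~\ref{prop-carlitz} now shows that
\[
\mathcal W(pq)=x^aR_{a,b}(x,1).
\]
By Lemma~\ref{lem-wagner}, the polynomial $R_{a,b}(x,1)$ has only real nonpositive roots. So the homogeneous polynomial $R_{a,b}(x,y)$ is a product of linear forms with nonnegative coefficients, and it is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
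The left side of \eqref{eq-carlitz} is $R_{n-r,r}(x,1)$ with $\varepsilon=0$. Thus (i) follows from Propositions~\ref{prop-carlitz} and~\ref{prop-R}.

For (ii), let $C$, $s_i$ and $t_i$ be the parameters of $\mu$. Identifying variables commutes with $\partial$, so by Proposition~\ref{prop-op} the polynomial in question equals
\[
C\,\Lambda\,(s_uP_u+t_uI_u)\cdots(s_{k+1}P_{k+1}+t_{k+1}I_{k+1})\,R_{|K|-r,\,r}(x,y).
\]
It is stable by Propositions~\ref{prop-R} and~\ref{prop-pres}.
\end{proof}

For example, when $n=3$ and $r=0,1,2,3$, the polynomials \eqref{eq-carlitz} are
\[
6x^3+8x^2+x,\qquad 11x^3+28x^2+6x,\qquad 6x^3+28x^2+11x,\qquad x^3+8x^2+6x .
\]
Their sum is $4!\,N^A_{3,3}(x,1)$.

\begin{rem}
The substitution in Theorem~\ref{thm-fixed}(ii) cannot be omitted. The sum of $\wt(T)$ over the trees in $\T_4$ with exactly one improper edge is $F^A_{3,3}(\mathbf x,\mathbf y;\mu)$, where $\mu(\emptyset)=\mu(\{3\})=\mu(\{4\})=\frac12$ and $\mu(\{3,4\})=0$. This is not a product weight, so the sum is not stable.
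\end{rem}

The proof of Theorem~\ref{thm-fixed}(ii) requires $K$ to be an initial interval of $U\setminus\{1\}$. We do not know whether the conclusion holds for every interval.

\end{document}
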